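# The Blair–Ianuş problem in dimension four: a topological integrability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed almost Kähler four-manifold with $J$-invariant Ricci tensor and $5\chi+6\tau<0$ is Kähler. No other condition on the curvature, and no symmetry, is assumed. Thus the question of Blair and Ianuş has a positive answer on every closed symplectic four-manifold after sufficiently many blow-ups, and some symplectic four-manifolds carry no critical compatible metric. The proof determines the zero set of the Nijenhuis tensor of any non-Kähler critical metric. We also prove, with no topological assumption, that every such metric is a saddle point of infinite index.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold. A metric $g$ is *compatible* if $\omega=g(J\cdot,\cdot)$ for an almost complex structure $J$. On compatible metrics, the total scalar curvature $S(g)$ equals a constant minus $\frac14\int|\nabla^gJ|^2$, so Kähler metrics maximize it (see [AD, §2]). Blair and Ianuş [BI] showed that the critical points of $S$ are the metrics with
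$$\operatorname{Ric}(J\cdot,J\cdot)=\operatorname{Ric}.$$
We call these metrics *critical*. They asked whether every critical metric is Kähler. The Einstein case is the Goldberg conjecture.

The answer is negative in every dimension $2n\ge6$, by examples of Davidov and Muškarov [DM]. In dimension four the question is open. The main known results add a hypothesis on curvature, symmetry or minimality.

- Sekigawa [S] treated Einstein metrics of nonnegative scalar curvature. Drăghici [D1, D2] treated critical metrics under nonnegativity assumptions on the curvature.
- Apostolov, Armstrong and Drăghici [AAD], extending [ADK], proved integrability when $\omega$ is an eigenform of the Weyl tensor.
- Fino [F] classified the left-invariant non-Kähler critical structures on four-dimensional Lie groups. These groups have no lattices.
- Evans [E] showed that $\inf\int|\nabla^gJ|^2=0$ when $[\omega]$ is rational. In that case global maximizers of $S$ are Kähler.

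Our main result has a purely topological hypothesis. From now on $\dim M=4$, all structures are smooth, and $M$ is oriented by $\omega^2$. Its Euler characteristic and signature are $\chi$ and $\tau$.

**Theorem A.** *If $5\chi+6\tau<0$, every critical metric on $(M,\omega)$ is Kähler.*

Armstrong [Ar] observed that $5\chi+6\tau=0$ if the Nijenhuis tensor $N$ has no zeros. We determine all the zeros that can occur.

**Theorem B.** *Let $g$ be a non-Kähler critical metric on $(M,\omega)$. The zero set of $N$ is a finite disjoint union of points and connected, closed, embedded $J$-holomorphic curves. Each isolated zero is nondegenerate and has index $+1$. Each curve is one of the following:*

1. *a torus of self-intersection $0$;*
2. *a sphere of self-intersection $-1$, along which $N$ vanishes to order $3$;*
3. *a sphere of self-intersection $-2$, along which $N$ vanishes to order $1$.*

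*Moreover,*
$$5\chi+6\tau=\#\{\text{isolated zeros}\}+2\,\#\{\text{curves of the third kind}\}.$$

Theorem A follows at once. The next result holds for any topology and any class $[\omega]$.

**Theorem C.** *At a non-Kähler critical metric, the Hessian of $S$ on compatible metrics has positive definite and negative definite subspaces of arbitrarily large dimension. In particular, every local maximizer of $S$ is Kähler.*

**Corollary D.**

1. *Let $X$ be any closed symplectic four-manifold and let $k\ge0$ satisfy $k>5\chi(X)+6\tau(X)$. For every symplectic form on the oriented manifold $X\#k\overline{\mathbb{CP}}{}^2$, all critical metrics are Kähler. For ruled surfaces over a base of genus at least two, one can take $k=0$.*
2. *The one-point blow-up of the Kodaira–Thurston manifold admits no critical metric.*
3. *A non-Kähler critical metric with negative Ricci curvature satisfies $\nabla^gJ=0$ at exactly $5\chi+6\tau$ points. This applies to any four-dimensional counterexample to the Goldberg conjecture.*
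4. *If $\chi\neq0$, every critical metric with a nonzero Killing field is Kähler.*

To my knowledge, Theorem A is the first integrability theorem for this problem whose only hypothesis is topological. The general case $5\chi+6\tau\ge0$, which includes the Goldberg conjecture in dimension four, is not settled here.

The proof rests on a quadratic identity for the first derivatives of $N$ (§2). This identity leaves only two possible leading terms at a zero (§3). An anisotropic rescaling shows that every degenerate zero lies on a smooth curve of zeros (§4). A closed two-form built from $N$ then excludes curves of positive self-intersection (§5).

## 2. Structure equations

Let $\nabla=\nabla^g-\frac12J\nabla^gJ$ be the Chern connection and $D$ its exterior covariant derivative. This connection preserves $g$ and $J$, and its torsion has no $(1,1)$-part. Choose a local unitary $(1,0)$-coframe, so that $\omega=i\sum\theta^j\wedge\bar\theta^j$, and put $\Omega=\theta^1\wedge\theta^2$. Since $d\omega=0$, the first structure equation is
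$$D\theta^i=N^i\,\bar\Omega .$$
The $N^i$ are the components of a section
$$N\in\Gamma(T^{1,0}\otimes L),\qquad L=\Lambda^{0,2}\cong\Lambda^2T^{1,0}.$$
This is the Nijenhuis tensor, viewed as the map $\theta\mapsto(d\theta)^{0,2}$ on $(1,0)$-forms. It depends only on $J$, and $|\nabla^gJ|^2$ is a positive constant multiple of $|N|^2$. The Euler number of its bundle is
$$c_2(T^{1,0}\otimes L)=c_2+2c_1^2=5\chi+6\tau. \tag{1}$$

Lower indices denote covariant derivatives, as in $DN^i=N^i_j\theta^j+N^i_{\bar j}\bar\theta^j$. Repeated indices are summed. Put
$$n=N^1\theta^2-N^2\theta^1,\qquad T=i\,n\wedge\bar n .$$
Then $D\bar\Omega=\Omega\wedge\bar n$ and $\omega\wedge T=|N|^2dv$. An arbitrary change of $(1,0)$-coframe by a matrix $G$ multiplies $n$ by $\det G/\overline{\det G}$. Hence $T$ is a global semipositive $(1,1)$-form that depends only on $J$. Compare Bryant's construction in dimension six [B].

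**Lemma 1.** *The $J$-anti-invariant part $\operatorname{Ric}''$ corresponds, by a pointwise linear isomorphism, to the trace-free part of $(N^i_j)$. Thus $g$ is critical if and only if*
$$N^i_j=\varphi\,\delta^i_j \tag{2}$$
*for a section $\varphi$ of $L$. In that case the curvature $\Theta$ of $\nabla$ on $T^{1,0}$ satisfies $\Theta^{2,0}=-\bar\varphi\,\Omega\cdot\mathrm{Id}$.*

*Proof.* The $(1,2)$-part of the Bianchi identity $\Theta^i_j\wedge\theta^j=D(N^i\bar\Omega)$ gives $(\Theta^i_j)^{0,2}=N^i_j\bar\Omega$.

In the splitting $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$, the ideal $\Lambda^-$ is $\mathfrak{su}(2)$, and $\nabla-\nabla^g$ takes values in $\Lambda^+$. So the trace-free part of $\Theta$ is the $\Lambda^-$-valued part of the Riemannian curvature. By the standard decomposition of the curvature operator, its restriction to $\Lambda^+$ is the trace-free Ricci tensor. Its restriction to the $J$-anti-invariant bivectors in $\Lambda^+$ is $\operatorname{Ric}''$ (see [AAD, §2.2]). This proves the first two assertions. The last follows because $\Theta$ is skew-Hermitian. ∎

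Assume from now on that $g$ is critical. Define
$$X^i=N^i_{\bar k}\overline{N^k}+3\bar\varphi N^i,\qquad \Psi=\bar\varphi\,\Omega,$$
$$Q=N^i_{\bar k}\overline{N^k_{\bar i}}+8|\varphi|^2+6\operatorname{Re}\big(\varphi_{\bar k}\overline{N^k}\big). \tag{3}$$
The form $\Psi$ is a global $(2,0)$-form. The contractions in (3) do not use the metric on $TM$, so (3) is valid in any $(1,0)$-frame once $L$ is trivialized.

**Lemma 2.**

- (a) $\varphi_1=-X^2$ and $\varphi_2=X^1$.
- (b) $Q=O(|N|^2)$.
- (c) *The real two-form $\beta=T+2\operatorname{Im}\Psi$ is closed.*

Part (b) is related to the local obstructions of Armstrong described in [AD, §4]. Part (c) is a form of Drăghici's observation that the Ricci form of a critical four-dimensional metric is closed (see [AAD, §2.4]). We prove the forms we need.

*Proof.* By Lemma 1, the $(2,0)$-curvatures of $T^{1,0}\otimes L$ and $L$ are $-3\bar\varphi\Omega$ and $-2\bar\varphi\Omega$. Apply $D$ to $DN^i=\varphi\theta^i+N^i_{\bar k}\bar\theta^k$. The $(2,0)$-part is
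$$\varphi_k\theta^k\wedge\theta^i+N^i_{\bar k}\overline{N^k}\,\Omega=-3\bar\varphi N^i\,\Omega ,$$
which is (a). The $(1,1)$-part gives $\nabla_lN^i_{\bar k}=\delta^i_l\varphi_{\bar k}+O(|N|)$. Consequently
$$\nabla_iX^i=2\varphi_{\bar k}\overline{N^k}+N^i_{\bar k}\overline{N^k_{\bar i}}+3\overline{\varphi_{\bar i}}N^i+6|\varphi|^2+O(|N|^2).$$
On the other hand, (a) and the $(2,0)$-part of $D(D\varphi)$ give
$$\nabla_iX^i+\varphi_{\bar k}\overline{N^k}=-2|\varphi|^2 .$$
These two equations imply (b).

For (c), put $Y=X-\bar\varphi N$ and $y=Y^1\theta^2-Y^2\theta^1$. We have
$$Dn=2\varphi\Omega+\bar\theta^k\wedge(N^1_{\bar k}\theta^2-N^2_{\bar k}\theta^1),\qquad n\wedge\theta^k=-N^k\Omega .$$
Therefore $(d(n\wedge\bar n))^{2,1}=\Omega\wedge\bar y$. By (a),
$$\big(d(\varphi\bar\Omega-\bar\varphi\Omega)\big)^{2,1}=\Omega\wedge\big(\varphi\bar n-\overline{\varphi_k\theta^k}\big)=-\Omega\wedge\bar y .$$
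So $(d\beta)^{2,1}=0$. Since $\beta$ is real, $d\beta=0$. ∎

## 3. The leading term at a zero

In §§3–6 we assume $N\not\equiv0$. Put $s=(N,\varphi)$. Equation (2) and Lemma 2(a) can be written
$$\nabla^{1,0}s=\mathcal A s, \tag{4}$$
where $\mathcal A$ is a smooth real-linear bundle map. Differentiating gives $|\Delta s|\le C(|s|+|\nabla s|)$. By Aronszajn's theorem [Az], a solution of this inequality on a connected manifold that vanishes to infinite order at one point vanishes identically. In view of (2), every zero of $N$ therefore has finite order.

**Lemma 3.** *Let $H^1,H^2,f$ be antiholomorphic polynomials on $\mathbb C^2$ with $H^i_{\bar k}\overline{H^k_{\bar i}}+|f|^2=0$. Then $f$ and all the $H^i_{\bar k}$ are constant multiples of one polynomial.*

*Proof.* With $u=H^1_{\bar2}-H^2_{\bar1}$, the equation reads
$$|H^1_{\bar1}|^2+|H^2_{\bar2}|^2+\tfrac12|H^1_{\bar2}+H^2_{\bar1}|^2+|f|^2=\tfrac12|u|^2 .$$
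If $u\equiv0$, all terms vanish. Otherwise the quotients by $u$ are bounded and antiholomorphic. They are constant by the Riemann extension theorem and Liouville's theorem. ∎

**Proposition 4.** *Let $p$ be a zero of $N$ of order $m\ge1$. Then one of the following holds.*

- (I) *$m=1$, and $p$ is a nondegenerate zero of index $+1$.*
- (II) *There are smooth complex coordinates $(z,\zeta)$ centred at $p$, with $J$ standard at $p$, such that in a unitary trivialization of $L$*
$$N=\bar\zeta^{\,m}\partial_z+O(r^{m+1}),\qquad\varphi=O(r^m),\qquad r=|z|+|\zeta| .$$

*Proof.* Take coordinates $z^1,z^2$ centred at $p$ with $J$ standard at $p$. In this proof, let $N$ and $\varphi$ denote their homogeneous Taylor terms of degrees $m$ and $m-1$. These satisfy (2) and $Q=0$ with ordinary derivatives.

We have $\partial_2\varphi=\partial_1\partial_2N^1=0$, and likewise $\partial_1\varphi=0$. Hence $N^i=\varphi z^i+H^i$ with $\varphi$ and $H^i$ antiholomorphic. Average $Q=0$ over the scalar action of the unit circle. The terms mixing $\varphi$ and $H$ disappear, and Euler's identity gives
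$$H^i_{\bar k}\overline{H^k_{\bar i}}+(m+1)(m+3)|\varphi|^2=0, \tag{5}$$
because $(m-1)^2+8+6(m-1)=(m+1)(m+3)$. Since $N\ne0$, this forces $H\ne0$. By Lemma 3, $(H^i_{\bar k})=uP$ for a nonzero polynomial $u$ and a nonzero constant matrix $P$.

Suppose $P$ is invertible. The relation $u_{\bar2}P^i_1=u_{\bar1}P^i_2$ shows that $u$ is constant, say $u=1$. Then $m=1$ and $N=\varphi z+P\bar z$, and (5) says $\operatorname{tr}(P\bar P)=-8|\varphi|^2$. The real determinant of $N$ is
$$\det(|\varphi|^2I-P\bar P)=9|\varphi|^4+|\det P|^2>0 .$$
This is case (I).

Suppose $P^i_k=v^ib_k$ has rank one. Then (5) reads
$$|u|^2|v^i\bar b_i|^2+(m+1)(m+3)|\varphi|^2=0 .$$
So $\varphi=0$, and $\zeta=\bar b_kz^k$ satisfies $d\zeta(v)=0$. Also $H$ is a nonzero multiple of $\bar\zeta^{\,m}v$. A suitable choice of the linear coordinate $z$ gives case (II). ∎

## 4. Degenerate zeros lie on smooth curves

**Proposition 5.** *Near a zero of type (II) and order $m$, the zero set of $N$ is a smooth $J$-holomorphic curve. Along this curve, $N$ vanishes to order exactly $m$ and $\varphi$ vanishes to order at least $m$.*

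### 4.1. A weighted rigidity lemma

Fix a real number $a>1$. Give $z,\bar z$ weight $1$ and $\zeta,\bar\zeta$ weight $a$. A *shear* is a coordinate change $(z,\zeta)\mapsto(z,\zeta+h(z,\bar z))$, where $h$ is a homogeneous polynomial of degree $a$. If $a$ is not an integer, then $h=0$.

**Lemma 6.** *Let $\nabla$ be a connection on $\mathbb C^2$ whose only possibly nonzero Christoffel symbols are given by $\nabla_{\partial_z}\partial_z=\Gamma(z,\bar z)\partial_\zeta$ and its conjugate. Let $L$ be trivial, with the trivial connection. Let $A,B,\varphi$ be weighted homogeneous polynomials of weights $ma$, $(m+1)a-1$, $ma-1$, with $A|_{z=0}=\bar\zeta^{\,m}$.*

*Suppose $N=A\partial_z+B\partial_\zeta$ and $\varphi$ satisfy (2) and $Q=0$. Then, after a holomorphic shear,*
$$\Gamma=0,\qquad N=\bar\zeta^{\,m}\partial_z,\qquad\varphi=0 .$$

*Proof.* Write $w=\bar\zeta$. In this proof, numerical subscripts label coefficients. Equation (2) says
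$$A_z=\varphi,\qquad A_\zeta=0,\qquad B_\zeta=\varphi,\qquad B_z=-\Gamma A .$$
Cross-differentiation gives $\varphi_z=\varphi_\zeta=0$. The weights then force expansions in decreasing powers of $w$,
$$A=w^m+A_1w^{m-1}+\cdots,\qquad \varphi=f\,w^{m-1}+\cdots,$$
$$B=\bar w\varphi+B_0w^m+B_1w^{m-1}+\cdots,$$
with coefficients polynomial in $z,\bar z$. Put $k=a-1>0$. The polynomials $f,B_0,A_1,B_1$ are homogeneous of degrees $k,k,k+1,2k+1$, and
$$f_z=0,\qquad (A_1)_z=f,\qquad \Gamma=-(B_0)_z,\qquad (B_1)_z=-\Gamma A_1. \tag{6}$$
The equation $Q=0$ is
$$|A_{\bar z}|^2+|B_w|^2+2\operatorname{Re}\big(A_w\overline{B_{\bar z}}\big)+8|\varphi|^2+6\operatorname{Re}\big(\varphi_{\bar z}\bar A+\varphi_w\bar B\big)=0. \tag{7}$$

*Step 1: we can arrange $B_0=\Gamma=0$.* This is automatic if $k$ is not an integer, so assume that it is. The holomorphic shear with $h=tz^{k+1}$ preserves the hypotheses and adds $t(k+1)z^k$ to $B_0$. Use it to remove the $z^k$ term of $B_0$. By (6),
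$$f=c\bar z^k,\qquad A_1=cz\bar z^k+e\bar z^{k+1}$$
for constants $c,e$. The coefficient of $w^m\bar w^{m-1}$ in (7) gives
$$m(B_0)_{\bar z}+(m+3)\overline{f_{\bar z}}=0 .$$
With $\kappa=(m+3)/m$, we obtain
$$B_0=-\kappa k\bar c\,z^{k-1}\bar z,\qquad \Gamma=\kappa k(k-1)\bar c\,z^{k-2}\bar z ,$$
where $\Gamma=0$ if $k=1$. By (6), the coefficient of $z^k\bar z^{k+1}$ in $B_1$ is $-\kappa(k-1)|c|^2$.

The coefficient of $w^{m-1}\bar w^{m-1}$ in (7) gives
$$|(A_1)_{\bar z}|^2+m^2|B_0|^2+(m+1)(m+3)|f|^2+2(m+2)\operatorname{Re}(f_{\bar z}\bar A_1)+2m\operatorname{Re}(B_1)_{\bar z}=0 .$$
The averages of these five terms over $|z|=1$ are, in order,
$$k^2|c|^2+(k+1)^2|e|^2,\qquad (m+3)^2k^2|c|^2,\qquad (m+1)(m+3)|c|^2,$$
$$2(m+2)k|c|^2,\qquad -2(m+3)(k^2-1)|c|^2 .$$
Adding them yields
$$(k+1)^2|e|^2+\big[(m+2)^2k^2+2(m+2)k+(m+3)^2\big]|c|^2=0 .$$
So $c=0$, and hence $B_0=\Gamma=0$.

*Step 2: $\varphi=0$.* Regard (7) as a polynomial in $w$ with coefficients in $z,\bar z,\bar w$. Since $B_0=0$, the coefficient of $w^m$ is $(m+3)\overline{\varphi_{\bar z}}$. Thus $\varphi$ is a polynomial in $w$ alone. Its weight lies strictly between $(m-1)a$ and $ma$, so it vanishes.

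*Step 3.* Now $A$ and $B$ are antiholomorphic. By Lemma 3, their first derivatives are constant multiples of $A_w$, which is nonzero of weight $(m-1)a$. The weights of $A_{\bar z},B_w,B_{\bar z}$ are $ma-1$, $ma-1$, $(m+1)a-2$. All are larger than $(m-1)a$, so these derivatives vanish. Hence $A=w^m$ and $B=0$. ∎

### 4.2. Proof of Proposition 5

Take coordinates and a trivialization of $L$ as in (II). Choose a $(1,0)$-frame $Z_1,Z_2$ equal to $\partial_z,\partial_\zeta$ at $p$, with dual coframe $\vartheta^1,\vartheta^2$. Set
$$F=\frac1{m!}\,\vartheta^1\big((\nabla^{m-1}N)(\bar Z_2,\dots,\bar Z_2)\big). \tag{8}$$
Then $F=\bar\zeta+O(r^2)$. We may therefore replace $\zeta$ by $\bar F$ without affecting (II). Thus $F=\bar\zeta$. Let $\Sigma=\{\zeta=0\}$, and let $\sigma$ be the vector of all components of $s,\nabla s,\dots,\nabla^{m-1}s$ in the chosen frame.

**Step 1: $\sigma|_\Sigma$ vanishes to infinite order at $p$.**

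Consider the data $\mathcal D=(J,\nabla,N,\varphi)$ and the model $\mathcal D_0=(J_0,\nabla^0,\bar\zeta^{\,m}\partial_z,0)$, where $J_0$ and $\nabla^0$ are standard. For $a\ge1$, let $\delta_\varepsilon(z,\zeta)=(\varepsilon z,\varepsilon^a\zeta)$ and
$$\mathcal D_\varepsilon=\big(\delta_\varepsilon^*J,\ \delta_\varepsilon^*\nabla,\ \varepsilon^{1-ma}\delta_\varepsilon^*N,\ \varepsilon^{1-ma}\delta_\varepsilon^*\varphi\big).$$
This rescaling fixes $\mathcal D_0$. It multiplies each Taylor monomial in each coordinate component of $\mathcal D-\mathcal D_0$ by $\varepsilon^{b+la}$, for some integers $b,l$. Taking $a=1$ and using (II) shows that $b+l\ge1$.

Call the $z,\bar z$ directions horizontal and the $\zeta,\bar\zeta$ directions vertical. For a monomial of degree $j$ in $(\zeta,\bar\zeta)$:

- in $\varphi$ or a horizontal component of $N$, we have $l=j-m$;
- in a vertical component of $N$, we have $l=j-m-1$;
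- in $J$ or a Christoffel symbol, we have $l\ge-1$, with equality only when $j=0$, the upper index is vertical, and all lower indices are horizontal.

If no monomial with $l<0$ occurs, the Taylor series of $N$ and $\varphi$ lie in the ideal $(\zeta,\bar\zeta)^m$, and Step 1 follows.

Suppose such monomials do occur. Their ratios $b/|l|$ exceed $1$ and have bounded denominators. Let $a>1$ be the smallest ratio. For this $a$, all exponents are nonnegative and at least one is zero. By Taylor's theorem, $\mathcal D_\varepsilon$ converges smoothly on compact sets to polynomial data
$$\mathcal D_*\neq\mathcal D_0$$
that are invariant under the rescaling.

The limit connection preserves the limit almost complex structure and has no $(1,1)$-torsion. The pulled-back connection form of $L$ tends to zero, and (2) passes to the limit. Since $\delta_\varepsilon^*g=O(\varepsilon^2)$ and the rescaled $N$ is bounded, Lemma 2(b) gives $Q(\mathcal D_\varepsilon)=O(\varepsilon^2)$. Thus $Q(\mathcal D_*)=0$.

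By the list above, the limit bundle $T^{1,0}$ is spanned by $\partial_\zeta$ and $\partial_z+q(z,\bar z)\partial_{\bar\zeta}$, with $q$ homogeneous of degree $a-1$. A shear with $\partial_z\bar h=-q$ makes this structure standard.

The Christoffel symbols of the limit depend only on $z,\bar z$, and have a vertical upper index and horizontal lower indices. The shear preserves this property. In the new coordinates, $\nabla_{\partial_{\bar z}}\partial_z=\nabla_{\partial_z}\partial_{\bar z}$ by the torsion condition. The two sides have opposite types, so both vanish.

Lemma 6 now applies. It shows that $\mathcal D_*$ becomes the model after some total shear $\zeta'=\zeta+h(z,\bar z)$.

Finally, $\varepsilon^{-1}\delta_\varepsilon^*\vartheta^1\to dz$ and $\varepsilon^a\delta_\varepsilon^*\bar Z_2\to\partial_{\bar\zeta}$. Rescaling (8) and passing to the limit gives
$$\bar\zeta=\frac1{m!}\,\partial_{\bar\zeta}^{\,m-1}(\bar\zeta+\bar h)^m=\bar\zeta+\bar h .$$
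So $h=0$ and $\mathcal D_*=\mathcal D_0$, a contradiction.

**Step 2: $\sigma|_\Sigma$ vanishes near $p$.**

Differentiate (4) up to $m-1$ times and commute derivatives. The curvature and torsion terms involve at most $m-1$ derivatives of $s$. Hence
$$Z_j\sigma=O(|\sigma|),\qquad j=1,2.$$
Since $\bar\zeta=F$ is a constant multiple of a component of $\sigma$, we get $(d\zeta)^{0,1}=O(|\sigma|)$. So $T\Sigma$ differs from a complex line by $O(|\sigma|)$.

Let $t$ be a suitably oriented isothermal coordinate on $\Sigma$. The $(0,1)$-part of $\partial_t$ is then $O(|\sigma|)$. As $d\sigma$ is bounded,
$$|\partial_t\sigma|\le C|\sigma|\quad\text{on }\Sigma .$$
By the Carleman similarity principle [MS, §2.3], a vector-valued function that satisfies this inequality and vanishes to infinite order at a point vanishes near that point. Step 1 therefore gives $\sigma|_\Sigma=0$ near $p$.

It follows that $\Sigma$ is $J$-holomorphic near $p$, and that $N$ and $\varphi$ vanish to order at least $m$ along it. Write $N=\sum_{i+j=m}\zeta^i\bar\zeta^jV_{ij}$ with $V_{ij}$ smooth. By (II), $V_{0m}(p)=\partial_z$ and the other $V_{ij}(p)$ vanish. So $|N|\ge c|\zeta|^m$ near $p$ for some $c>0$. This proves the proposition. ∎

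## 5. Proof of Theorems A and B

By Propositions 4 and 5 and compactness, the zero set of $N$ consists of finitely many points of type (I) and finitely many disjoint, closed, embedded $J$-holomorphic curves. Let $C$ be one of the curves, $\nu$ its normal bundle, and $m$ the order of $N$ along it.

Every point of $C$ has type (II), and there $\ker d\zeta=TC$. So the leading term of $N$ is a nowhere vanishing section of $\bar\nu^{-m}\otimes TC\otimes L|_C$. Since $\deg L|_C=\chi(C)+C^2$, we obtain
$$(m+1)\,C^2+2\chi(C)=0. \tag{9}$$

**Lemma 7.** $C^2\le0$.

*Proof.* Suppose $C^2>0$. Then $\chi(C)<0$ by (9).

Use the normal exponential map to identify a neighbourhood of $C$ with a neighbourhood of the zero section of $\pi:\nu\to C$. Let $\mu_\varepsilon$ be multiplication by $\varepsilon$ in the fibres, and put $J_\varepsilon=\mu_\varepsilon^*J$. Take a holomorphic coordinate $z$ on $C$ and a complex linear fibre coordinate $\zeta$. Then $J$ is standard along $C$. Hence $J_\varepsilon$ converges smoothly on compact sets to a structure $J_\nu$ whose $(1,0)$-forms are spanned by
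$$dz,\qquad d\zeta+\big(q_1(z)\zeta+q_2(z)\bar\zeta\big)d\bar z$$
for some smooth functions $q_1,q_2$.

Near $C$ we have
$$N=v(z)\bar\zeta^{\,m}\partial_z+O(|\zeta|^{m+1}),\qquad \varphi=O(|\zeta|^m),$$
with $v$ nowhere zero. Also $\mu_\varepsilon^*\Omega=O(\varepsilon)$. These facts have three consequences.

- The Nijenhuis tensor of $J_\varepsilon$ is $O(\varepsilon^{m+1})$. So $J_\nu$ is integrable and $q_2=0$. Thus $J_\nu$ makes $\nu$ a holomorphic line bundle.
- The forms $\varepsilon^{-2m-2}\mu_\varepsilon^*T$ converge smoothly to a semipositive $(1,1)$-form $T_0$. It is homogeneous of degree $2m+2$ and positive on the fibres away from the zero section.
- The forms $\varepsilon^{-m-1}\mu_\varepsilon^*\Psi$ converge smoothly to a $(2,0)$-form $\Psi_0$, homogeneous of degree $m+1$.

The closed forms $\varepsilon^{-m-1}\mu_\varepsilon^*\beta$ converge to $2\operatorname{Im}\Psi_0$, so $\Psi_0$ is holomorphic. In a holomorphic trivialization, $\Psi_0=\psi(z)\zeta^m\,dz\wedge d\zeta$, where $\psi$ is a holomorphic section of $K_C\otimes\nu^{-m-1}$. By (9), this bundle has degree $\chi(C)<0$. Hence $\Psi_0=0$.

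Let $u\in C_c^\infty(\nu)$, and write $d^cu=i(\bar\partial u-\partial u)$. For small $\varepsilon$, Stokes' theorem gives
$$\int\mu_\varepsilon^*\beta\wedge dd^c_{J_\varepsilon}u=0 .$$
The $(2,0)$- and $(0,2)$-parts of $dd^c_{J_\varepsilon}u$ are contractions of $du$ with the Nijenhuis tensor of $J_\varepsilon$, so they are $O(\varepsilon^{m+1})$. Since $\Psi_0=0$, the contribution of $\Psi$ is $o(\varepsilon^{2m+2})$. Dividing by $\varepsilon^{2m+2}$ and passing to the limit gives
$$\int_\nu T_0\wedge dd^cu=0. \tag{10}$$

Since $\deg\nu>0$, there is a Hermitian metric on $\nu$ for which $\ell=\log\|\cdot\|^2$ satisfies $dd^c\ell=-\pi^*\alpha$ off the zero section, with $\alpha$ a positive area form on $C$. Push forward the measures $T_0\wedge d\ell\wedge d^c\ell$ and $T_0\wedge\pi^*\alpha$ by $\ell$. By homogeneity, the results are
$$b_1e^{(m+1)t}dt\quad\text{and}\quad b_2e^{(m+1)t}dt,\qquad b_1\ge0,\quad b_2>0 .$$
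Take $u=f(\ell)$ in (10), where $f\in C_c^\infty(\mathbb R)$ is nonnegative and nonzero. Then
$$0=\int(b_1f''-b_2f')\,e^{(m+1)t}dt=\big((m+1)^2b_1+(m+1)b_2\big)\int f\,e^{(m+1)t}dt>0 ,$$
a contradiction. ∎

If $C^2=0$, then (9) shows that $C$ is a torus. If $C^2<0$, then $C$ is a sphere with $(m+1)C^2=-4$, so $(C^2,m)$ is $(-1,3)$ or $(-2,1)$.

It remains to find the contribution of $C$ to the Euler number (1). Over a thin tubular neighbourhood of $C$,
$$T^{1,0}\otimes L\cong\pi^*(TC\otimes L)\oplus\pi^*(\nu\otimes L).$$
On its boundary, $N$ is homotopic through nowhere vanishing sections to $(v\bar\zeta^{\,m},0)$. It is therefore also homotopic to $(v\bar\zeta^{\,m},\pi^*\xi)$, where $\xi$ is a transverse section of $\nu\otimes L|_C$. The zeros of this last section have total index
$$-m\deg(\nu\otimes L|_C)=-m\big(\chi(C)+2C^2\big).$$
This is $0$ for a torus, $0$ for a $(-1)$-sphere, and $2$ for a $(-2)$-sphere. Each isolated zero contributes $1$. Theorem B follows from (1), and it implies Theorem A. ∎

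## 6. Proof of Theorem C

Let $\mathcal V$ be the space of exact real $(1,1)$-forms. For small $\eta\in\mathcal V$, the form $\omega+\eta$ is symplectic and compatible with the same $J$. Call the resulting metric $g_\eta$. Since $T$ depends only on $J$, Lemma 2(c) gives
$$\int|N|^2_{g_\eta}dv_{g_\eta}=\int(\omega+\eta)\wedge T=\int\omega\wedge T+\int\eta\wedge\beta=\int\omega\wedge T .$$
Blair's formula $S+\frac14\int|\nabla^gJ|^2=4\pi c_1\cdot[\omega]$ (see [AD, §2]) now shows that
$$S(g_\eta)=S(g). \tag{11}$$

Define $\mathcal R\eta=\frac d{dt}\big|_{t=0}\operatorname{Ric}''(g_{t\eta})$.

**Lemma 8.** *The space $\mathcal R(\mathcal V)$ is infinite-dimensional.*

*Proof.* When $J$ is fixed, so are $N$, the $(0,1)$-part of the Chern connection on $T^{1,0}$, and the $(1,0)$-part of the connection on $L=\Lambda^{0,2}$. Write $\eta=i\eta_{k\bar l}\theta^k\wedge\bar\theta^l$. Metric compatibility gives the variation $\dot\Gamma^i_{jk}=\nabla_j\eta_{k\bar i}$. By Lemma 1, $\mathcal R\eta$ is identified with the trace-free part of
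$$N^k\nabla_j\eta_{k\bar i}. \tag{12}$$

Choose a real function $f$ with $N^kf_k\not\equiv0$, and put $u_\lambda=\lambda^{-3}\cos(\lambda f)$. As $\lambda\to\infty$, these functions are bounded in the Sobolev space $H^3$ and tend to zero in $H^2$. The $J$-anti-invariant part $\alpha_\lambda$ of $dd^cu_\lambda$ depends pointwise linearly on $du_\lambda$. So $\alpha_\lambda\to0$ in $H^1$.

Let $\mathcal H$ be the space of self-dual harmonic forms. If $h\in\mathcal H$ is pointwise orthogonal to $\omega$, then
$$\int\langle\alpha_\lambda,h\rangle\,dv=\int dd^cu_\lambda\wedge h=0 .$$
Hence there are functions $v_\lambda\to0$ in the finite-dimensional space $\{\langle h,\omega\rangle:h\in\mathcal H\}$ such that $\alpha_\lambda+v_\lambda\omega$ is orthogonal to $\mathcal H$. By Hodge theory, $\alpha_\lambda+v_\lambda\omega$ is the self-dual part of an exact form $\xi_\lambda$, with $\xi_\lambda\to0$ in $H^1$.

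Then $\eta_\lambda=dd^cu_\lambda-\xi_\lambda$ lies in $\mathcal V$ and tends weakly to zero in $H^1$. By (12), up to a nonzero constant,
$$\mathcal R\eta_\lambda=\sin(\lambda f)\,(N^kf_k)\,(f_jf_{\bar i})_0+o(1)\quad\text{in }L^2,$$
where the subscript $0$ denotes the trace-free part. A $2\times2$ matrix of rank one has nonzero trace-free part. So $\mathcal R\eta_\lambda$ tends to zero weakly but not strongly. This is impossible in a finite-dimensional space. ∎

Given $k$, choose $\eta_1,\dots,\eta_k\in\mathcal V$ such that the symmetric $J$-anti-invariant tensors $h_i=\mathcal R\eta_i$ are $L^2$-orthonormal. For small $x,y\in\mathbb R^k$, let $g_x$ be the metric determined by $J$ and $\omega_x=\omega+\sum x_i\eta_i$. Put
$$g_{x,y}=g_x\exp\Big(g_x^{-1}\sum y_jh_j\Big).$$
This metric is compatible with $\omega_x$. By (11), $S(g_{x,0})$ is constant. The first variation formula gives
$$\partial_{y_j}S(g_{x,y})\big|_{y=0}=-\int\langle\operatorname{Ric}''(g_x),h_j\rangle_{g_x}\,dv_{g_x}.$$
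Thus the Hessian at $(0,0)$ has the form
$$\begin{pmatrix}0&-I\\-I&*\end{pmatrix},$$
which has signature $(k,k)$.

Moser's argument gives diffeomorphisms $\Phi_x$, depending smoothly on $x$, with $\Phi_0=\mathrm{id}$ and $\Phi_x^*\omega_x=\omega$. The metrics $\Phi_x^*g_{x,y}$ are compatible with $\omega$ and have the same total scalar curvatures as the $g_{x,y}$. Since $k$ is arbitrary, Theorem C follows. ∎

## 7. Proof of Corollary D

(1) Each blow-up lowers $5\chi+6\tau$ by one. A sphere bundle over a surface of genus $\gamma$ has $5\chi+6\tau=20(1-\gamma)$. Apply Theorem A.

(2) The Kodaira–Thurston manifold has $\chi=\tau=0$ and $b_1=3$. By (1), a critical metric on its blow-up would be Kähler. This is impossible because $b_1$ is odd.

(3) Let $C$ be a curve of zeros. Where $\nabla^gJ=0$, the $(1,1)$-part of the Chern form $i\operatorname{tr}\Theta$ equals $\operatorname{Ric}(J\cdot,\cdot)$ (see [AAD, §2.3]). Negative Ricci curvature therefore gives $c_1\cdot C<0$. But Theorem B gives $c_1\cdot C=\chi(C)+C^2\in\{0,1\}$. So there are no curves of zeros, and Theorem B counts the points. A non-Kähler compatible Einstein metric has negative Ricci curvature by [S].

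(4) Suppose $g$ is not Kähler. Its isometry group is compact and of positive dimension, so it contains a circle. This circle preserves the harmonic form $\omega$, and hence $J$ and $N$. It has a fixed point because $\chi\neq0$. By McDuff [M], a symplectic circle action with a fixed point on a closed four-manifold is Hamiltonian.

Let $p$ be an extremum of the Hamiltonian. After reversing the action if necessary, its weights on $T_pM$ are $a_1,a_2\ge0$, with $a_1+a_2>0$. The lowest nonzero Taylor term of $N$ at $p$ is invariant. By the proof of Proposition 4, or trivially if $N(p)\ne0$, this term has the form
$$(\varphi z^i+H^i)\,\partial_i\otimes d\bar z^1\wedge d\bar z^2$$
with $\varphi$ and $H^i$ antiholomorphic. Under pullback, every monomial in it has weight at most $-(a_1+a_2)<0$. This contradicts invariance. ∎
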